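\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Rec}{\mathbf{Rec}}
\newcommand{\Trans}{\mathbf{Trans}}
\newcommand{\proof}{\noindent{\sf Proof.\ }}
\newcommand{\Cox}{\hfill\rule{6pt}{6pt}\vskip 5mm}

\title{A short proof of the phase transition for the random walk
with drift $\rho\,x^\alpha/\,t^\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the transience and recurrence theorems of
Menshikov and Volkov for a walk $X_t$ whose drift depends on time and
position. Each follows from a one-step estimate for a single function:
$\exp(-\lambda X_t^2/t)$ for transience and $(X_t^2/t)^{1/4}$ for
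recurrence. The argument also shows that $X_t/\sqrt t\to\infty$ in the
transient regime, and it covers the critical linear drift. For $\beta=0$
the recurrence theorem needs a small correction, which we supply.
\end{abstract}

\noindent{\bf Keywords:} random walks, urn models, Lyapunov functions,
supermartingales.

\noindent{\bf Subject classification:} primary 60G20; secondary 60G42.

\section{Introduction}\label{sec_intro}

Let $X_t$, $t=0,1,2,\dots$, be a process on $\R_+$ with a non-random
starting point, adapted to a filtration $\F_t$, with jumps
$D_t=X_t-X_{t-1}$. We ask whether it escapes to infinity when its drift
$$
m_t:=\E(D_{t+1}\mid\F_t)
$$
is bounded from below or from above by $\rho X_t^\alpha/t^\beta$.

This model was introduced by Menshikov and Volkov~\cite{MV}. It contains
Lamperti's walk~\cite{Lam} ($\beta=0$), as well as the difference between
the two colours in Friedman's urn ($\alpha=\beta=1$), for which
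Freedman~\cite{Fr} had raised the question of almost sure transience. The
main result of~\cite{MV}, Theorems~1 and~2 there, gives transience in the
first and recurrence in the second of the regions
\begin{align*}
\Trans&=\{(\alpha,\beta):\ 0\le\beta<1,\ 2\beta-1<\alpha<\beta\},\\
\Rec&=\{(\alpha,\beta):\ \beta\ge0,\ \alpha<\min(\beta,2\beta-1)\},
\end{align*}
and a transition at $\rho=1/2$ when $\alpha=\beta=1$.

The transience proof in~\cite{MV} uses the law of the iterated logarithm
to move the walk away from the origin, and then follows its crossings
between several space-time curves. The recurrence proof combines returns
to the diffusive scale with gambler's ruin estimates. Recently Ngoc and
Nguyen~\cite{NN2} treated the range $|\alpha|<1$ without the Markov
property, allowed unbounded jumps, and proved recurrence on the line
$2\beta=1+\alpha$ in this range. Their proofs also proceed by repeated
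trials, with estimates of exit probabilities, of the lengths of excursions,
and of successive doublings of the position.

The proofs below need none of these estimates. The reason is easiest to
see for the diffusion analogue studied by Gradinaru and Offret~\cite{GO}.
If $\alpha=\beta=1$, then $y=X_t/\sqrt t$ has drift $(\rho-1/2)y$ on the
time scale $\log t$. For $\rho>1/2$ and small $\lambda$, the function
$e^{-\lambda y^2}$ decreases on average \emph{everywhere}: near the origin
because it is concave there, and further out because of the drift. Thus
leaving the origin and staying away from it need not be treated
separately. For $\rho\le1/2$ the function $\sqrt y$ decreases on average
for all $y>0$. Other values of $(\alpha,\beta)$ are handled by comparing
$x^\alpha/t^\beta$ with $x/t$ and $1/x$.

Several ingredients are borrowed. The ratio $X_t^2/t$ and its reciprocal
are used in~\cite{MV}, and concave test functions for recurrence go back
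to~\cite{Lam}. Lemma~\ref{lem_RS} is a special case of the theorem of
Robbins and Siegmund~\cite{RS}. In~\cite{NN1} that theorem is combined with
Young's inequality to bound the growth of a related walk from above; our
comparison of drifts in Section~\ref{sec_rec} is of the same kind. The
contribution here is the choice of two functions which, with these tools,
give the whole result.

We work under the hypotheses of~\cite{MV}, with fixed positive constants
$a$, $B_1$, $B_2$. As in~\cite{NN2}, the Markov property is not assumed.
\begin{description}
\item[(H1)] Bounded jumps: $|D_t|\le B_1$ a.s.\ for all $t$.
\item[(H2)] Non-degeneracy: $\E(D_{t+1}^2\mid\F_t)\ge B_2$ a.s.\ on
$\{X_t\ge a\}$ for all $t$.
\item[(H3)] Exit from $[0,a]$: there is a random variable $W\ge0$ with
finite mean such that, for all $s$ and $u\ge0$, a.s.\ on $\{X_s\le a\}$,
$$
\P(\eta(s)-s\ge u\mid\F_s)\le\P(W\ge u),
\quad\text{where }\eta(s)=\inf\{t\ge s:\ X_t>a\}.
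$$
\end{description}
By (H1), $X_t\le2B_1t$ for all large $t$. All parameters, and the
constants implied by $O(\cdot)$, are non-random.

Section~\ref{sec_tech} contains two elementary lemmas. Transience is
proved in Section~\ref{sec_tr} and recurrence in Section~\ref{sec_rec},
which completes the proof of the main result. Section~\ref{sec_spec}
discusses boundary cases, including a counterexample to the original
wording of the recurrence theorem when $\beta=0$, and
Section~\ref{sec_urn} returns to the urn.

\section{Technical facts}\label{sec_tech}

The only outside result used in Sections~\ref{sec_tech}--\ref{sec_rec} is
that a non-negative supermartingale, or a martingale bounded in $L^2$,
converges a.s.\ to a finite limit.

\begin{lemma}\label{lem_RS}
Let $V_t$ and $q_t$, $t\ge1$, be non-negative, integrable and adapted.
Almost surely on the event that
\begin{equation}\label{eq_RS}
\E(V_{t+1}\mid\F_t)\le V_t-q_t+t^{-3/2}
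\end{equation}
for all large $t$, the sequence $V_t$ has a finite limit and
$\sum_tq_t<\infty$.
\end{lemma}
\proof Put $U_t=V_t+\sum_{i<t}q_i+\sum_{i\ge t}i^{-3/2}$, and let $\tau_s$
be the first time $t\ge s$ at which (\ref{eq_RS}) fails. For each $s$, the
process $U_{t\wedge\tau_s}$, $t\ge s$, is a non-negative supermartingale,
so it converges a.s. On the event in question $\tau_s=\infty$ for some
$s$, so $U_t$ converges. The increasing sums $\sum_{i<t}q_i$ are then
bounded, and both claims follow.
\Cox

\begin{lemma}\label{lem_time}
Under (H3), $\sum_{t\ge1}t^{-1}\ind{X_t\ge a}=\infty$ a.s.
\end{lemma}
\proof Choose an integer $\ell\ge1$ with $\P(W\ge\ell)\le1/2$. For $k\ge1$
let $\xi_k$ be the indicator that $X_t>a$ for some
$t\in[k\ell,(k+1)\ell)$. It is $\F_{(k+1)\ell}$-measurable, and
$p_k:=\E(\xi_k\mid\F_{k\ell})\ge1/2$ by (H3). The partial sums of
$\sum_k(\xi_k-p_k)/k$ form a martingale bounded in $L^2$, so they
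converge, and hence $\sum_k\xi_k/k=\infty$ a.s. The $k$-th block of times
contributes at least $\xi_k/(2k\ell)$ to the series in the statement.
\Cox

\section{Transience}\label{sec_tr}

\begin{thm}\label{t1}
Assume (H1), (H2) and (H3). Suppose that one of the following holds a.s.\
for all large $t$ such that $X_t\ge a$:
\begin{itemize}
\item[(i)] $m_t\ge\rho X_t/t$, where $\rho>1/2$;
\item[(ii)] $m_t\ge\rho X_t^\alpha/t^\beta$, where $\rho>0$ and
$(\alpha,\beta)\in\Trans$.
\end{itemize}
Then $X_t/\sqrt t\to\infty$ a.s. In particular, $\P(X_t\to\infty)=1$.
\end{thm}
\proof In both cases there are $\delta>0$ and $\gamma>1/2$ such that, for
large $t$,
\begin{equation}\label{eq_T}
2m_t\ge(1+\delta)\frac{X_t}{t}\qquad\text{whenever }a\le X_t\le t^\gamma.
\end{equation}
In case (i) this is clear. In case (ii) we have $2\beta-1<\alpha<1$, so we
can choose $\gamma$ with $1/2<\gamma<(1-\beta)/(1-\alpha)$. For
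$a\le x\le t^\gamma$ the ratio of $x^\alpha/t^\beta$ to $x/t$ is at least
$t^{1-\beta-\gamma(1-\alpha)}$, which tends to infinity. So (\ref{eq_T})
holds with $\delta=1$.

Let $Z_t=\max(X_t,a)$, $Y_t=Z_t^2/t$, and
$$
\Delta_t=Y_{t+1}-Y_t=\frac{Z_{t+1}^2-Z_t^2-Y_t}{t+1}.
$$
From now on $t$ is large. Since $|Z_{t+1}-Z_t|\le B_1$ and
$a\le Z_t\le2B_1t$, we have $|\Delta_t|\le CZ_t/(t+1)$ with
$C=4B_1+B_1^2/a$. Hence
$$
|\Delta_t|\le2B_1C\qquad\text{and}\qquad\Delta_t^2\le\frac{C^2Y_t}{t+1}.
$$
Fix $\lambda>0$ so small that $2B_1C\lambda\le1$ and
$C^2\lambda\le\delta$, and set
$$
V_t=e^{-\lambda Y_t},\qquad
q_t=\frac{\lambda B_2V_t}{t+1}\,\ind{X_t\ge a}.
$$
Applying $e^{-u}\le1-u+u^2$, valid for $|u|\le1$, to $u=\lambda\Delta_t$,
we get
\begin{equation}\label{eq_exp}
\E(V_{t+1}\mid\F_t)\le V_t-\frac{\lambda V_tQ_t}{t+1},
\quad\text{where }Q_t=\E(Z_{t+1}^2-Z_t^2\mid\F_t)-(1+\delta)Y_t.
\end{equation}
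We claim that
\begin{equation}\label{eq_claim}
\E(V_{t+1}\mid\F_t)\le V_t-q_t+O(t^{-2}).
\end{equation}
There are three cases.
\begin{itemize}
\item[(a)] $X_t<a$. Then $q_t=0$ and $Z_{t+1}\ge a=Z_t$, so
$Q_t\ge-(1+\delta)a^2/t$. Use (\ref{eq_exp}) and $V_t\le1$.
\item[(b)] $a\le X_t\le t^\gamma$. Then $Z_t=X_t$ and
$Z_{t+1}\ge X_{t+1}\ge0$, so (H2) and (\ref{eq_T}) give
$Q_t\ge2X_tm_t+B_2-(1+\delta)Y_t\ge B_2$. Use (\ref{eq_exp}).
\item[(c)] $X_t>t^\gamma$. Then $V_t\le\exp(-\lambda t^{2\gamma-1})$, so
$V_t$, $q_t$ and $V_{t+1}\le eV_t$ are all $O(t^{-2})$.
\end{itemize}
By (\ref{eq_claim}) and Lemma~\ref{lem_RS}, a.s.\ $V_t$ converges and
$$
\sum_t\frac{V_t}{t+1}\,\ind{X_t\ge a}<\infty.
$$
By Lemma~\ref{lem_time} the limit of $V_t$ must be $0$. Thus
$Y_t\to\infty$, that is, $X_t/\sqrt t\to\infty$.
\Cox

\section{Recurrence}\label{sec_rec}

Put $\eps=aB_2/(8(a+B_1))$.

\begin{thm}\label{t2}
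Assume (H1) and (H2). Suppose that one of the following holds a.s.\ for
all large $t$ such that $X_t\ge a$:
\begin{itemize}
\item[(i)] $m_t\le\rho X_t/t$, where $\rho\le1/2$;
\item[(ii)] $m_t\le\rho X_t^\alpha/t^\beta$, where $\rho>0$ and
$(\alpha,\beta)\in\Rec$.
\end{itemize}
Then $\P(X_t<b\text{ infinitely often})=1$. Here $b=a$, except in case
(ii) with $\beta=0$, where $\alpha<-1$ and
$b=\max\{a,(\rho/\eps)^{1/(|\alpha|-1)}\}$.
\end{thm}
The exception cannot be removed: for $\beta=0$ the statement with $b=a$ is
false, see Section~\ref{sub_zero}.

\medskip
\proof In both cases, for large $t$,
\begin{equation}\label{eq_R}
m_t\le\frac{X_t}{2t}+\frac{\eps}{X_t}\qquad\text{whenever }X_t\ge b.
\end{equation}
In case (i) this is clear, and in case (ii) with $\beta=0$ it follows from
the choice of $b$. In case (ii) with $\beta>0$, note that for
$a\le x\le2B_1t$
$$
\frac{x^\alpha}{t^\beta}\le\left(\frac xt+\frac1x\right)\times
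\begin{cases}
a^{1+\alpha}\,t^{-\beta},&\alpha<-1,\\
t^{(1+\alpha)/2-\beta},&|\alpha|\le1,\\
(2B_1)^{\alpha-1}\,t^{\alpha-\beta},&\alpha>1.
\end{cases}
$$
The middle line holds because $x^\alpha t^{-(1+\alpha)/2}$ is a weighted
geometric mean of $x/t$ and $1/x$. In each line the last factor tends to
$0$, and (\ref{eq_R}) follows.

For $-1\le u\le B_1/a$ we have
$$
\sqrt{1+u}=1+\frac u2-\frac{u^2}{2(1+\sqrt{1+u})^2}
\le1+\frac u2-\frac{\eps}{B_2}\,u^2.
$$
Let $t$ be large and $X_t\ge b$. Taking $u=D_{t+1}/X_t$ and using (H2) and
(\ref{eq_R}), we obtain
$$
\E\left(\sqrt{X_{t+1}}\mid\F_t\right)
\le\sqrt{X_t}\left(1+\frac{m_t}{2X_t}-\frac{\eps}{X_t^2}\right)
\le\sqrt{X_t}\left(1+\frac1{4t}-\frac{\eps}{2X_t^2}\right).
$$
Now set $V_t=(X_t^2/t)^{1/4}$ and divide by $(t+1)^{1/4}$. Since
$(1+1/t)^{-1/4}\ge1/2$ and $(1+1/t)^{-1/4}(1+1/(4t))=1+O(t^{-2})$, while
$V_t=O(t^{1/4})$, this gives
$$
\E(V_{t+1}\mid\F_t)\le V_t-\frac{\eps V_t}{4X_t^2}+O(t^{-7/4})
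=V_t-\frac{\eps}{4tV_t^3}+O(t^{-7/4}).
$$
Apply Lemma~\ref{lem_RS} with $q_t=\eps/(4tV_t^3)$ when $X_t\ge b$, and
$q_t=0$ otherwise. Almost surely on the event that $X_t\ge b$ for all
large $t$, the sequence $V_t$ is bounded and the terms $1/(tV_t^3)$ are
eventually summable. This is impossible, as the harmonic series diverges.
So the event has probability~$0$.
\Cox

\section{Special cases}\label{sec_spec}

\subsection{Case $\alpha=\beta\le1$}
The proof of Theorem~\ref{t1}(ii) uses only the inequalities
$2\beta-1<\alpha<1$. It therefore also gives transience for
$\alpha=\beta<1$, which is Theorem~3 of~\cite{MV}. For $\alpha=\beta=1$,
Theorem~\ref{t2} includes the value $\rho=1/2$, which is not covered
in~\cite{MV}. For the elephant random walk, whose drift is linear, the
corresponding critical case is known to be recurrent; see Qin~\cite{Qin}
and the references there.

\subsection{Case $\alpha<-1$, $\beta=0$}\label{sub_zero}
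Theorem~2 of~\cite{MV} asserts a visit to $[0,a)$ throughout $\Rec$. When
$\beta=0$, however, the drift need not become small on bounded sets, and
it can keep the walk out of this interval. Consider the Markov chain on
$\R_+$ which jumps by $+1$ from $x\le1$, and by $\pm1$ with equal
probabilities from $x>1$. For any $a\in(0,1]$ and $\alpha<-1$ it satisfies
(H1) and (H2) with $B_1=B_2=1$, and its drift is
$\ind{x\le1}\le x^\alpha$ for $x\ge a$. Started at $1$, it never goes
below~$1$.

One can still take $b=a$ if the drift bound holds for all $t$ and
$$
4c:=B_2/B_1-\rho a^\alpha>0.
$$
The example with $a=1$ shows that this inequality must be strict. To prove
the claim, let $D_{t+1}^-$ be the negative part of $D_{t+1}$. On
$\{X_t\ge a\}$,
$$
2\,\E(D_{t+1}^-\mid\F_t)=\E(|D_{t+1}|\mid\F_t)-m_t\ge4c,
$$
so $\P(D_{t+1}\le-c\mid\F_t)\ge c/B_1$. Hence each visit to $[0,b)$ leads
to $[0,a)$ within $n=\lceil b/c\rceil$ steps with conditional probability
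at least $(c/B_1)^n$. By Theorem~\ref{t2} there are infinitely many such
visits. The conditional Borel--Cantelli lemma, applied to visits more than
$n$ steps apart, shows that $X_t<a$ infinitely often a.s.

\subsection{Case $2\beta-\alpha=1$, $|\alpha|<1$}
This line lies outside $\Trans\cup\Rec$ and we do not treat it. The walk
there is recurrent for every $\rho>0$ by~\cite{NN2}.

\section{Application to urn models}\label{sec_urn}

Take the urn of~\cite{MV}, with initial content $N>0$. After each draw, an
amount $A$ of the drawn colour and an amount $\sigma-A$ of the other colour
are added, where $\sigma>0$ is fixed and $A\in[0,\sigma]$ is sampled
independently each time from a fixed law. Suppose that
$\rho:=\E(2A-\sigma)/\sigma>0$, and let $X_t$ be the absolute difference
between the amounts of the two colours after $t$ draws.

Set $a=B_1=\sigma$. On $\{X_t\ge\sigma\}$ the lead cannot be reversed in
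one step, so
$$
m_t=\frac{\rho X_t}{t+N/\sigma},\qquad
\E(D_{t+1}^2\mid\F_t)=\E(2A-\sigma)^2>0.
$$
From any state, $X_t$ increases by at least $\rho\sigma$ with probability
at least $\frac12\P(2A-\sigma\ge\rho\sigma)>0$. The exit time from
$[0,\sigma]$ therefore has a uniform geometric tail, and (H3) holds.

If $\rho>1/2$, then Theorem~\ref{t1}, applied with any constant strictly
between $1/2$ and $\rho$, gives $X_t/\sqrt t\to\infty$ a.s. This recovers
the answer given in~\cite{MV} to Freedman's question. If $\rho\le1/2$,
then $X_t<\sigma$ infinitely often a.s.\ by Theorem~\ref{t2}.

\end{document}
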